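\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox[c]{0.85\textwidth}{%
{\large #1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3}}\end{center}}

\title{A Complexity Dichotomy for Cycle-Factors\\ and Other Degree-Constrained Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

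\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-factor} of a graph or digraph is a spanning subgraph with prescribed degrees. We determine the complexity of finding an $f$-factor with a property $\cP$, for every $\cP$ that is unaffected by inserting some fixed gadget into an edge. This covers all topological properties and all congruence conditions on the cycles of a cycle-factor, and the edges may be colored. The problem is NP-hard unless $\cP$ is determined by the degrees, the number of edges of each color, and, for digraphs made of disjoint cycles and at most one path, the parity of the number of cycles. In the remaining cases, given a polynomial-time membership test, it is solvable in randomized polynomial time, and in deterministic polynomial time if there are no colors. Thus the only tractable constraints are those behind Exact Matching and P\'olya's permanent problem. The reduction has linear size and gives tight bounds under the Exponential Time Hypothesis. We also classify the constraints that count cycles modulo a prime power and treat short cycles arbitrarily, where further tractable cases appear.
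\end{abstract}

\tableofcontents

\section{Introduction}

Finding a spanning subgraph with prescribed degrees is a basic tractable problem of combinatorial optimization, and much work has gone into the question of which further conditions can be imposed on the subgraph. Two such conditions are harmless for reasons that are far from obvious. One may prescribe the number of red edges in a red-blue graph. This is \textsc{Exact Matching}~\cite{PY82}, which has a randomized polynomial-time algorithm~\cite{MVV87}. One may also prescribe the parity of the number of cycles in a cycle-factor of a digraph. This is equivalent to P\'olya's permanent problem~\cite{VY89}, which is solvable in polynomial time~\cite{McC04,RST99}.

Conditions that look much the same are hard. H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o, and Yamaguchi~\cite{HKMPSY} proved that it is $\NP$-complete to decide whether a digraph has a cycle-factor with at least one even cycle. By the result just mentioned, one can nevertheless decide whether it has a cycle-factor with an odd number of even cycles. We show that, within a very wide class of conditions, the two classical examples and their combination are the only tractable ones.

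A \emph{graph} is undirected or directed, has no loops, and may have parallel edges. We say ``edge'' in both cases, and ``arc'' when only digraphs are meant. Paths and cycles in digraphs are directed, and cycles of length two are allowed. The \emph{degree} of a vertex in a digraph is the pair (in-degree, out-degree). We fix an integer $c\ge0$, and every edge is either \emph{blank} or has one of $c$ \emph{colors}; the uncolored setting is $c=0$.

An \emph{$f$-factor} of $G$ is a spanning subgraph in which every vertex $v$ has degree $f(v)$. A \emph{cycle-factor} is the case $f\equiv2$, or $f\equiv(1,1)$ in a digraph. A \emph{property} $\cP$ is a class of undirected graphs, or a class of digraphs, that is closed under color-preserving isomorphism. Each property gives a problem.

\problemdef{$\cP$-\textsc{Factor}}{A graph $G$ and a prescribed degree $f(v)$ for every vertex $v$.}{Decide whether $G$ has an $f$-factor that belongs to $\cP$.}

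We make one assumption on $\cP$. A \emph{bead} is a simple graph $B$ with blank edges and two terminals $b^-$ and $b^+$, which may coincide. To \emph{insert} $B$ into an edge $uv$, we add a copy of $B$ and replace $uv$ by the edges $ub^-$ and $b^+v$. If $uv$ has a color, then one of the two new edges inherits it and the other is blank. Either choice is allowed, and the ends of an undirected edge may be named in either order. A \emph{$B$-extension} of $H$ is a graph isomorphic to one obtained from $H$ by a sequence of insertions. The property $\cP$ is \emph{$B$-invariant} if an insertion never changes membership in $\cP$. Three beads are of particular interest.
\begin{itemize}
\item If $B$ is a single vertex, the invariant properties are the topological ones. Examples are planarity, having a given number of components, and having a red edge and a blue edge on a common cycle.
\item If $B$ is a path with $q$ vertices, we obtain in addition all conditions on the lengths of cycles modulo $q$.
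\item If $B$ is $K_{k,k}$ minus an edge, insertion preserves $k$-regularity, and we obtain properties of $k$-factors.
\end{itemize}

\subsection{Related Work}

\paragraph{Restricted cycle-factors.}
Cycle-factors all of whose cycle lengths lie in a given set were studied by Hell, Kirkpatrick, Kratochv\'il, and K\v{r}\'i\v{z}~\cite{HKKK88} and by Manthey~\cite{Man08}. Bang-Jensen and Bessy~\cite{BB14} proved $\NP$-hardness in digraphs when all cycles must be odd and when all must be even.

The closest work to ours is~\cite{HKMPSY}. It proves $\NP$-completeness for four conditions, namely that all cycles are odd, that all are even, that some cycle is odd, and that some cycle is even, in subcubic graphs and digraphs. Its reduction turns a formula into a permutation program by Barrington's theorem~\cite{Bar89}, and then simulates the program by a digraph. We follow this two-step plan, and our gadget for a variable is adapted from theirs. That paper also contains results on planar and mixed graphs, which we do not consider.

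\paragraph{Exact Matching.}
The randomized algorithms~\cite{CGM92,MVV87} go back to the use of the Tutte matrix by Lov\'asz~\cite{Lov79}. Whether the problem lies in $\PT$ is a well-known open question. Recent preprints give a deterministic subexponential algorithm~\cite{Goe26} and announce a polynomial algorithm for bipartite graphs~\cite{Du26}. We use neither.

\paragraph{Even cycles and signs.}
Robertson, Seymour, and Thomas~\cite{RST99} and McCuaig~\cite{McC04} showed how to detect an even cycle in a digraph. Randomized algebraic algorithms are known for the shortest even cycle~\cite{BHK22} and for recognizing Pfaffian graphs~\cite{PS26}. For single cycles with other congruence conditions, see~\cite{APY91,HST04} and the survey~\cite{Ama24}.

\paragraph{Dichotomy theorems.}
Our main theorem is in the spirit of the classifications of Lewis and Yannakakis~\cite{LY80} for vertex deletion and of Fortune, Hopcroft, and Wyllie~\cite{FHW80} for directed subgraph homeomorphism. Curticapean~\cite{Cur21} classified the immanants, which are weighted counts of cycle-factors. We know of no earlier classification of this kind for the existence of factors.

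\subsection{Our Results and Organization}

Call a digraph \emph{thin} if all its in-degrees and out-degrees are at most one and at most one vertex has degree $(0,1)$. A thin digraph is a disjoint union of cycles, isolated vertices, and at most one further path. Two graphs $H$ and $H'$ on the same vertex set are \emph{similar} if
\begin{itemize}
\item every vertex has the same degree in $H$ and in $H'$,
\item every color occurs equally often in $H$ and in $H'$, and
\item in case they are thin digraphs, their numbers of cycles have the same parity.
\end{itemize}
A property is \emph{numerical} if it never contains exactly one of two similar graphs.

\begin{theorem}\label{thm:main}
Let $B$ be a bead and let $\cP$ be a $B$-invariant property.
\begin{enumerate}
\item If $\cP$ is numerical and membership in $\cP$ can be tested in polynomial time, then $\cP$-\textsc{Factor} is in $\RP$. If moreover $c=0$, it is in $\PT$.
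\item If $\cP$ is not numerical, then $\cP$-\textsc{Factor} is $\NP$-hard, even for simple graphs of bounded degree. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $2^{o(|V(G)|+|E(G)|)}$.
\end{enumerate}
\end{theorem}

The lower bound matches exhaustive search over all edge sets. It comes from the following statement, which says that any difference between two similar graphs is hard to detect, even under the promise that nothing else can occur.

\begin{theorem}\label{thm:promise}
Fix a bead $B$ and similar graphs $H,H'$ with at least one edge, all undirected or all directed. Given a 3-CNF formula $\varphi$ with $n\ge1$ variables and $m$ clauses, one can construct in polynomial time a simple graph $G$ with $O(n+m)$ vertices and edges, and degrees $f$, such that:
\begin{enumerate}
\item[(a)] the $f$-factors of $G$ are in bijection with the truth assignments;
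\item[(b)] the factor of an assignment is a $B$-extension of $H$ if the assignment satisfies $\varphi$, and a $B$-extension of $H'$ otherwise;
\item[(c)] every $f$-factor omits at most one edge at each vertex.
\end{enumerate}
\end{theorem}

The \emph{type} of a cycle-factor is the multiset of its cycle lengths. For cycle-factors we obtain a complete classification of congruence conditions into polynomial and $\NP$-hard ones.

\begin{corollary}\label{cor:types}
Let $q\ge1$, and let $\Pi$ be a set of nonempty types such that adding $q$ to one length never changes membership in $\Pi$. Deciding whether a graph has a cycle-factor with type in $\Pi$ is in $\PT$ in the following cases:
\begin{enumerate}
\item the graph is undirected, and membership in $\Pi$ is determined by the total length modulo $q$;
\item the graph is directed, and membership in $\Pi$ is determined by the total length modulo $q$ and the parity of the number of cycles.
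\end{enumerate}
In every other case the problem is $\NP$-hard for subcubic graphs, and under ETH it cannot be solved on them in time $2^{o(|V(G)|)}$.
\end{corollary}

The eight subcubic hardness results of~\cite{HKMPSY} are special cases, now with a tight lower bound. Corollary~\ref{cor:types} does not apply to conditions that single out short cycles, and such conditions do give more tractable problems. We classify them for modular counting in Theorem~\ref{thm:counting}. For example, one can decide in randomized polynomial time whether a digraph has a cycle-factor whose number of triangles is divisible by nine.

The classification leaves three questions open. First, part~1 of Theorem~\ref{thm:main} is randomized when colors are present, and derandomizing it would put \textsc{Exact Matching} in $\PT$ (Remark~\ref{rem:em}). Second, the algorithm in Theorem~\ref{thm:counting} needs a prime-power modulus. Third, our reduction depends on the subgraph being spanning, so it does not settle the complexity of finding a single directed cycle of length divisible by $q\ge3$ (see~\cite{Ama24}).

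Section~\ref{sec:prelim} collects notation and cited results. Theorem~\ref{thm:promise} is proved for digraphs in Section~\ref{sec:directed} and for undirected graphs in Section~\ref{sec:undirected}. Section~\ref{sec:tractable} gives the algorithms, and Section~\ref{sec:cycles} treats cycle-factors.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. A graph is \emph{subcubic} if every vertex is incident with at most three edges. The number of cycles of a permutation, a cycle-factor, or a thin digraph $F$ is denoted by $\cyc(F)$; for permutations this includes the fixed points. A permutation $\sigma$ of $r$ points has sign $(-1)^{r-\cyc(\sigma)}$. Every even permutation is a product of $3$-cycles.

The \emph{split graph} of a digraph $D$ is the undirected bipartite graph with vertices $v^-,v^+$ for each $v\in V(D)$ and an edge $u^+v^-$ for each arc $uv$. Prescribing in-degrees and out-degrees in $D$ is the same as prescribing degrees in its split graph.

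Factors of an undirected graph $G$ reduce to perfect matchings by Tutte's construction~\cite{Tut54}. Assume that $f(v)\le\deg_G(v)$ for all $v$, as otherwise there is no factor. For each edge $e=uv$, the graph $\hat G$ has two vertices $e_u,e_v$ joined by an edge $\hat e$. For each vertex $v$, it has $\deg_G(v)-f(v)$ further vertices, each joined to all vertices $e_v$. The map
\[
M\mapsto F(M)=\{\,e\mid\hat e\in M\,\}
\]
takes the perfect matchings of $\hat G$ onto the $f$-factors of $G$. Hence an $f$-factor of a graph or digraph can be found in polynomial time~\cite{Edm65}.

We use the following two results.

\begin{theorem}[\cite{McC04,RST99}]\label{thm:even}
One can decide in polynomial time whether a digraph has a cycle of even length.
\end{theorem}

\begin{theorem}[\cite{IPZ01}]\label{thm:eth}
Unless ETH fails, satisfiability of 3-CNF formulas with $n$ variables and $m$ clauses cannot be decided in time $2^{o(n+m)}$.
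\end{theorem}

\section{Directed Problems}\label{sec:directed}

In this section we prove Theorem~\ref{thm:promise} for digraphs. The proof has three steps. In Section~\ref{sec:program} we turn $\varphi$ into a short program that outputs a given even permutation on satisfying assignments and the identity on all others. In Section~\ref{sec:network} we simulate the program by disjoint paths that cover a digraph, without creating any cycle. In Section~\ref{sec:wiring} we show that similar digraphs differ by an even permutation of their connections, and we let the paths make these connections.

\subsection{From 3-SAT to a Permutation Program}\label{sec:program}

Let $\Omega$ be a finite set, whose elements we call \emph{lanes}. An \emph{instruction} is a transposition of two lanes that is either \emph{unconditional} or \emph{controlled} by a variable $x$. A controlled instruction is applied if $x$ is true and skipped otherwise. A \emph{program} $\cW$ is a sequence of instructions. Under an assignment $\phi$ it computes a permutation $\cW(\phi)$ of $\Omega$, the instructions being applied from left to right.

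\begin{lemma}\label{lem:program}
Fix $k\ge2$ and an even permutation $\tau$ of $[k]$. Given $\varphi$, one can construct in polynomial time a program $\cW$ with $O(n+m)$ instructions on a set $\Omega\supseteq[k]$ of $O(n+m)$ lanes such that:
\begin{itemize}
\item $\cW(\phi)$ fixes every lane outside $[k]$, for every assignment $\phi$;
\item on $[k]$, the permutation $\cW(\phi)$ equals $\tau$ if $\phi$ satisfies $\varphi$, and the identity otherwise;
\item every variable controls at least one instruction.
\end{itemize}
\end{lemma}

The proof uses a commutator, as Barrington~\cite{Bar89} does, and it clears the extra lanes by running a program backwards, as Bennett~\cite{Ben73} does. Since the number of lanes may grow, one commutator for each $3$-cycle is enough. This is what keeps the size linear.

\begin{proof}
The last requirement can be met at the end by appending, for each variable, two equal instructions controlled by it. For the other two, write $\tau$ as a product of $3$-cycles and concatenate programs for the factors. After renaming lanes, it remains to treat the $3$-cycle $1\mapsto3\mapsto2\mapsto1$.

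For a literal $\ell$, write $(i\ j)^{\neg\ell}$ for a program that exchanges lanes $i$ and $j$ exactly when $\ell$ is false. If $\ell=\neg x$, this is one instruction controlled by $x$. If $\ell=x$, it is an unconditional instruction followed by a controlled one.

For the $j$-th clause $\ell_1\vee\ell_2\vee\ell_3$, take three new lanes $\alpha_j,\beta_j,\gamma_j$ and the program
\[
\cW_j:\quad (1\ \alpha_j)^{\neg\ell_1},\ \ (\alpha_j\ \beta_j)^{\neg\ell_2},\ \ (\beta_j\ \gamma_j)^{\neg\ell_3},\ \ (\alpha_j\ \beta_j)^{\neg\ell_2},\ \ (1\ \alpha_j)^{\neg\ell_1}.
\]
We follow lane $1$ through $\cW_j$.
\begin{itemize}
\item If $\ell_1$ is true, it is never moved.
\item If $\ell_1$ is false and $\ell_2$ is true, it travels $1\to\alpha_j\to1$.
\item If $\ell_1,\ell_2$ are false and $\ell_3$ is true, it travels $1\to\alpha_j\to\beta_j\to\alpha_j\to1$.
\item If all three literals are false, it travels $1\to\alpha_j\to\beta_j\to\gamma_j$ and stays there.
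\end{itemize}
Let $\mathcal U$ be the concatenation $\cW_1,\dots,\cW_m$, and let $h$ be the image of $1$ under $\mathcal U(\phi)$. If $\phi$ satisfies $\varphi$, then $h=1$. Otherwise $h=\gamma_j$ for the first violated clause $j$, because the later programs do not touch $\gamma_j$. Lanes $2$ and $3$ are fixed by $\mathcal U(\phi)$.

The reversed sequence $\overline{\mathcal U}$ computes the inverse of $\mathcal U(\phi)$. So the program $\overline{\mathcal U},(1\ 2),\mathcal U$ computes the transposition $(h\ 2)$. Consider
\[
\overline{\mathcal U},\ (1\ 2),\ \mathcal U,\ (1\ 3),\ \overline{\mathcal U},\ (1\ 2),\ \mathcal U,\ (1\ 3).
\]
It applies $(h\ 2)$, $(1\ 3)$, $(h\ 2)$, $(1\ 3)$ in this order. If $h\ne1$, the two transpositions are disjoint and the result is the identity. If $h=1$, the result is the square of $1\mapsto2\mapsto3\mapsto1$, which is the required $3$-cycle.
\end{proof}

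\subsection{From a Permutation Program to a Network}\label{sec:network}

A \emph{network} is a digraph without parallel arcs that has $k$ \emph{inputs} $s_1,\dots,s_k$ with no entering arcs and $k$ \emph{outputs} $t_1,\dots,t_k$ with no leaving arcs. A \emph{routing} is an arc set that contains exactly one arc entering each vertex other than the inputs, and exactly one arc leaving each vertex other than the outputs.

\begin{lemma}\label{lem:network}
Let $\cW$ be the program of Lemma~\ref{lem:program}. One can construct in polynomial time a network $N$ of size $O(n+m)$, with all in-degrees and out-degrees at most two, whose routings are in bijection with the assignments. The routing $R_\phi$ of an assignment $\phi$ consists of $k$ disjoint paths that cover $N$, and the path starting at $s_i$ ends at $t_{\cW(\phi)(i)}$.
\end{lemma}

\begin{proof}
The network has \emph{fixed arcs}, and for each variable it has \emph{$0$-arcs} and \emph{$1$-arcs}.

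\medskip\noindent\textbf{Lanes.}
Each lane $i\in\Omega$ has a \emph{start vertex} and an \emph{end vertex}. For each instruction $I$ that involves $i$, it also has an \emph{entry} $u_I^i$ and an \emph{exit} $v_I^i$. Fixed arcs lead from the start vertex to the first entry of the lane, from each exit to the next entry, and from the last exit to the end vertex. If no instruction involves the lane, a fixed arc leads from its start vertex to its end vertex.

\medskip\noindent\textbf{Instructions.}
For an unconditional instruction $I=(i\ j)$, add the fixed arcs $u_I^iv_I^j$ and $u_I^jv_I^i$. For an instruction $I=(i\ j)$ controlled by $x$, add a vertex $z_I$ and the following arcs of $x$:
\[
\text{$0$-arcs: } u_I^iv_I^i,\ \ u_I^jv_I^j;\qquad\qquad
\text{$1$-arcs: } u_I^iz_I,\ \ z_Iv_I^j,\ \ u_I^jv_I^i.
\]

\noindent\textbf{Variables.}
Let $I_1,\dots,I_r$ be the instructions controlled by $x$, where $r\ge1$. Add two vertices $p_x,q_x$, the $1$-arc $p_xq_x$, and the $0$-arcs of the path $(p_x,z_{I_1},\dots,z_{I_r},q_x)$. This is the synchronization gadget of~\cite{HKMPSY}, with its auxiliary cycle opened into a path.

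\medskip\noindent\textbf{Absorbing the auxiliary paths.}
List, in any order, the pairs $(p_x,q_x)$ for all variables $x$ and the pairs (start vertex, end vertex) for all lanes outside $[k]$. Add a fixed \emph{chain arc} from the second vertex of each pair to the first vertex of the next pair, and from the second vertex of the last pair to the start vertex of lane $1$. The input $s_1$ is the first vertex of the first pair. For $2\le i\le k$, the input $s_i$ is the start vertex of lane $i$. For $i\in[k]$, the output $t_i$ is the end vertex of lane $i$.

\begin{claim}\label{cl:routings}
The routings are exactly the sets $R_\phi$ that consist of all fixed arcs, the $0$-arcs of the false variables, and the $1$-arcs of the true variables.
\end{claim}

\begin{proof}
Routings are the perfect matchings of the split graph of $N$ with the vertices $s_i^-$ and $t_i^+$ deleted. Every fixed arc is the only arc leaving its tail and the only arc entering its head, so it is a component of this graph. For an instruction $I=(i\ j)$ controlled by $x$, its five arcs form the path
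\[
z_I^-\ \overset{1}{\text{---}}\ (u_I^i)^+\ \overset{0}{\text{---}}\ (v_I^i)^-\ \overset{1}{\text{---}}\ (u_I^j)^+\ \overset{0}{\text{---}}\ (v_I^j)^-\ \overset{1}{\text{---}}\ z_I^+.
\]
The $0$-arcs of the variable gadget string the paths of $I_1,\dots,I_r$ together into one path from $p_x^+$ to $q_x^-$, and the $1$-arc $p_xq_x$ closes it. So the arcs of $x$ form a cycle in which $0$-arcs and $1$-arcs alternate. These cycles are disjoint, and together with the fixed arcs they cover all vertices. A perfect matching therefore takes all fixed arcs and, independently for each variable, either all its $0$-arcs or all its $1$-arcs.
\end{proof}

Consider $R_\phi$ without the chain arcs. At an instruction $I=(i\ j)$, it leads from the two entries to the two exits, and it exchanges the lanes exactly when $I$ is applied under $\phi$. So it contains, for each $i\in\Omega$, a path from the start vertex of lane $i$ to the end vertex of lane $\cW(\phi)(i)$. It also contains a path from $p_x$ to $q_x$ for each variable $x$. A vertex $z_I$ lies on one of the lane paths if its variable $x$ is true, and on the path from $p_x$ to $q_x$ otherwise. Hence these disjoint paths cover $N$.

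Since $\cW(\phi)$ fixes the lanes outside $[k]$, each listed pair is joined by one of the paths. The chain arcs concatenate these paths with the path that begins at the start vertex of lane $1$. What remains are the $k$ paths in the statement.
\end{proof}

\subsection{From a Network to a Factor}\label{sec:wiring}

Let $H$ and $H'$ be similar digraphs on a vertex set $V$. They have equally many arcs, and equally many of each color. So we can index the arcs of both by a single set $E$, in such a way that each $e\in E$ has the same color in both, or is blank in both.

Give each vertex as many \emph{out-ports} as its out-degree and as many \emph{in-ports} as its in-degree. Let $P^+$ and $P^-$ be the sets of all out-ports and all in-ports, and put
\[
X=P^+\cup E,\qquad Y=E\cup P^-.
\]
A \emph{wiring} is a bijection $\omega\colon X\to Y$ with $\omega(P^+)=E$, and hence $\omega(E)=P^-$. It \emph{describes} the digraph on $V$ in which $e$ runs from the vertex that has the port $\omega^{-1}(e)$ to the vertex that has the port $\omega(e)$.

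\begin{lemma}\label{lem:even}
There are wirings $\omega$ and $\omega'$, describing digraphs isomorphic to $H$ and $H'$ respectively, such that $\tau=(\omega')^{-1}\circ\omega$ is an even permutation of $X$.
\end{lemma}

\begin{proof}
Start with any wirings that describe $H$ and $H'$.

Suppose first that $H$ is not thin. If some vertex has two out-ports or two in-ports, then exchanging these two ports in $\omega$ does not change the digraph described. Otherwise there are two vertices of degree $(0,1)$, and exchanging their out-ports gives an isomorphic digraph. In both cases the exchange changes the sign of $\tau$, so we can make $\tau$ even.

Now suppose that $H$ is thin. The numbers of vertices of degree $(0,1)$ and of degree $(1,0)$ are equal, so they are both zero or both one. Identify $Y$ with $X$ as follows. Each $e\in E$ is identified with itself, and the in-port of a vertex of degree $(1,1)$ with its out-port. The in-port of the vertex of degree $(1,0)$, if there is one, is identified with the out-port of the vertex of degree $(0,1)$.

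Then $\omega$ becomes a permutation of $X$. It has one cycle for each cycle of $H$, and one more if there is a vertex of degree $(0,1)$. The same holds for $\omega'$ and $H'$. Since $\cyc(H)\equiv\cyc(H')\pmod2$, the two permutations have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:promise} for digraphs]
Take $\omega,\omega',\tau$ from Lemma~\ref{lem:even}. Identify $X$ with $[k]$, where $k=2|E|\ge2$, and let $N$ be the network given by Lemmas~\ref{lem:program} and~\ref{lem:network} for $\tau$. All its arcs are blank. Its inputs are $s_x$ for $x\in X$. We rename its outputs by the elements of $Y$, calling the output of lane $x$ by the name $t_{\omega'(x)}$. Since $\omega'\circ\tau=\omega$, we have:
\begin{equation}\label{eq:links}
R_\phi\text{ joins each }s_x\text{ to }
\begin{cases}
t_{\omega(x)}&\text{if $\phi$ satisfies $\varphi$,}\\
t_{\omega'(x)}&\text{otherwise.}
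\end{cases}
\end{equation}

Add to $N$ the vertices of $V$ and the following \emph{frame arcs}:
\begin{itemize}
\item a blank arc $vs_x$ for each out-port $x$ of each $v\in V$;
\item a blank arc $t_yv$ for each in-port $y$ of each $v\in V$;
\item an arc $t_es_e$ for each $e\in E$, colored like $e$.
\end{itemize}
Each input is entered by exactly one frame arc, and each output is left by exactly one. By~\eqref{eq:links}, the frame arcs together with $R_\phi$ form a subdivision of the digraph described by $\omega$ or by $\omega'$, respectively. The subdividing vertices are the vertices of $N$. The path that replaces $e$ contains $t_es_e$, and all its other arcs are blank.

Now replace each vertex $w$ of $N$ by a \emph{string}. This consists of three copies of $B$, with a blank arc from $b^+$ in the first copy to $b^-$ in the second, and one from $b^+$ in the second to $b^-$ in the third. Let $w^-$ be $b^-$ in the first copy and $w^+$ be $b^+$ in the third. Arcs that entered $w$ now enter $w^-$, and arcs that left $w$ now leave $w^+$. Call the result $G$. It is simple and has size $O(n+m)$.

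For $v\in V$, let $f(v)$ be its degree in $H$, which is also its degree in $G$. For a vertex of a string, let $f$ be its degree inside the string, except that we add one to the in-degree of $w^-$ and one to the out-degree of $w^+$.

\begin{claim}\label{cl:factors}
The $f$-factors of $G$ are exactly the subgraphs formed by all arcs inside the strings, all frame arcs, and one routing of $N$.
\end{claim}

\begin{proof}
Each such subgraph has the prescribed degrees. Conversely, let $F$ be an $f$-factor. In the string of $w$, every vertex other than $w^-$ and $w^+$ has all its arcs in $F$. Since $w^-$ and $w^+$ are distinct and nonadjacent, $F$ contains every arc inside the string. So $F$ contains exactly one further arc entering $w^-$ and exactly one further arc leaving $w^+$. If $w$ is an input, the only candidate at $w^-$ is its frame arc, and likewise at $w^+$ if $w$ is an output. Hence $F$ contains all frame arcs, and its remaining arcs form a routing.
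\end{proof}

Claim~\ref{cl:factors} and Lemma~\ref{lem:network} give (a). The factor of $\phi$ arises from the subdivision above by replacing each subdividing vertex with three beads. It can therefore be obtained from $H$ or $H'$, respectively, by inserting these beads one at a time, always passing the color to the side that will contain $t_es_e$. This gives (b). Finally, only the vertices $w^-$ and $w^+$ are incident with arcs of $N$. Each of them is incident with at most two, and if it has any, one of them is used. This gives (c).
\end{proof}

\section{Undirected Problems}\label{sec:undirected}

In this section we prove Theorem~\ref{thm:promise} for undirected graphs and deduce the hardness part of Theorem~\ref{thm:main}. The network is the same as before. The parity obstruction disappears because an undirected edge can be turned around.

\begin{proof}[Proof of Theorem~\ref{thm:promise} for undirected graphs]
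Index the edges of $H$ and $H'$ by a common set $E$, respecting colors. Give each vertex as many ports as its degree. Let $X$ be the set of all ports, and let $Y=E\times\{1,2\}$. A wiring is now any bijection $\omega\colon X\to Y$. It describes the graph in which $e$ joins the vertices that have the ports $\omega^{-1}(e,1)$ and $\omega^{-1}(e,2)$.

Choose wirings $\omega$ and $\omega'$ that describe $H$ and $H'$. Exchanging $(e,1)$ and $(e,2)$ in $\omega$, for one $e\in E$, does not change the graph described. So we may assume that $\tau=(\omega')^{-1}\circ\omega$ is even. Construct the network $N$ for $\tau$ and name its outputs as before, so that~\eqref{eq:links} holds.

Replace each vertex $w$ of $N$ by a string of three copies of $B$ with ends $w^-$ and $w^+$. Replace each arc $uw$ of $N$ by the undirected edge $u^+w^-$. Add the vertices of $V$ and the following \emph{frame edges}:
\begin{itemize}
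\item a blank edge $vs_x^-$ for each port $x$ of each $v\in V$;
\item an edge $t_{(e,1)}^+t_{(e,2)}^+$ for each $e\in E$, colored like $e$.
\end{itemize}
This defines a simple graph $G$ of size $O(n+m)$. For $v\in V$, let $f(v)$ be its degree in $H$. For a vertex of a string, let $f$ be its degree inside the string, increased by one at $w^-$ and at $w^+$.

The proof of Claim~\ref{cl:factors} applies unchanged. Every $f$-factor contains all edges inside the strings, and so it contains exactly one further edge at each $w^-$ and each $w^+$. These further edges are the frame edges together with the edges of one routing. This gives (a), and (c) follows as before.

Suppose that $\phi$ satisfies $\varphi$. By~\eqref{eq:links}, in the factor of $\phi$ the edge $e$ of $H$ is replaced by two sequences of beads. They begin at the two ends of $e$ and are joined by the frame edge of $e$. So the factor is a $B$-extension of $H$. If $\phi$ does not satisfy $\varphi$, the same holds with $H'$. This gives (b).
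\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Since $\cP$ is not numerical, there are similar graphs $H\in\cP$ and $H'\notin\cP$. They have an edge, since otherwise they would be equal. Apply Theorem~\ref{thm:promise} to $B$, $H$, and $H'$. By invariance, every $B$-extension of $H$ is in $\cP$ and no $B$-extension of $H'$ is. So $G$ has an $f$-factor in $\cP$ if and only if $\varphi$ is satisfiable.

The values of $f$ are bounded in terms of $B$ and $H$, so by (c) the degrees in $G$ are bounded. As $G$ has size $O(n+m)$, Theorem~\ref{thm:eth} gives the lower bound.
\end{proof}

The choice of bead lets us stay inside regular factors, as the following application shows. A \emph{$k$-factor} is an $f$-factor with $f\equiv k$.

\begin{corollary}\label{cor:regular}
For every $k\ge2$, it is $\NP$-complete to decide whether an undirected graph of maximum degree at most $k+1$ has a $k$-factor that is disconnected. The same holds for a $k$-factor that is not bipartite, and for a $k$-factor with an even number of components.
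\end{corollary}

\begin{proof}
Membership in $\NP$ is clear. Let $B$ be $K_{k,k}$ with one edge deleted, and let the ends of that edge be the terminals. This bead is connected and bipartite, with its terminals on opposite sides. So insertion preserves $k$-regularity, the number of components, and the property of being bipartite or not.

Let $H$ consist of two disjoint copies of $K_{k+1}$, and let $H'$ be $K_{k+1,k+1}$ minus a perfect matching. Both are $k$-regular on $2k+2$ vertices. The first has two components and is not bipartite, and the second is connected and bipartite. Apply Theorem~\ref{thm:promise}.
\end{proof}

\begin{remark}
A graph with a $2$-factor is \emph{pseudo $2$-factor isomorphic}~\cite{ADJLS08} if the numbers of cycles of all its $2$-factors have the same parity. Take $k=2$ above, and assume, as we may, that some assignment falsifies $\varphi$. Then $G$ is pseudo $2$-factor isomorphic exactly when $\varphi$ is unsatisfiable. So recognizing these graphs is $\mathsf{coNP}$-complete, whereas the directed analogue is in $\PT$ by Lemma~\ref{lem:sign} below.
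\end{remark}

\section{Tractable Problems}\label{sec:tractable}

In this section we prove part~1 of Theorem~\ref{thm:main}. The task is to find one $f$-factor from each similarity class. The tools are standard, and we include the proofs for completeness.

Call $f$ \emph{thin} if it is the degree function of a thin digraph. In that case, number the vertices of out-degree one by $1,\dots,r$ as \emph{tails}, and the vertices of in-degree one by $1,\dots,r$ as \emph{heads}. Do this so that a vertex of degree $(1,1)$ gets the same number twice. Then the vertices of degree $(0,1)$ and $(1,0)$, if present, share the remaining number. An $f$-factor $F$ defines a permutation $\sigma_F$ of $[r]$ that sends the number of each tail to the number of the corresponding head. The difference $\cyc(\sigma_F)-\cyc(F)$ depends only on $f$. So prescribing the parity of $\cyc(F)$ is the same as prescribing the sign of $\sigma_F$.

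The first lemma is the reduction of~\cite{VY89}.

\begin{lemma}\label{lem:sign}
Given a digraph $G$, a thin $f$, and a parity, one can find in polynomial time an $f$-factor whose number of cycles has that parity, if there is one.
\end{lemma}

\begin{proof}
Find any $f$-factor $F_0$, and suppose that it has the wrong parity. Let $D_0$ be the digraph on $[r]$ with an arc $ij$, for $i\ne j$, whenever $G$ has an arc from tail $i$ to head $\sigma_{F_0}(j)$. The permutations of the $f$-factors are exactly the products $\sigma_{F_0}\circ\rho$ in which every nontrivial cycle of $\rho$ is a cycle of $D_0$. An odd $\rho$ has a cycle of even length, and a single cycle of even length is an odd permutation. So a factor of the other parity exists if and only if $D_0$ has an even cycle. Theorem~\ref{thm:even} decides this, and deleting arcs one by one finds such a cycle.
\end{proof}

The second lemma is a version of the Tutte-matrix method~\cite{CGM92,Lov79}; compare also~\cite{BHK22,PS26}. We write $\chi_F$ for the $0/1$ incidence vector of an edge set $F$.

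\begin{lemma}\label{lem:algebra}
Fix a prime $p$ and an integer $d$. Suppose we are given a graph $G$, degrees $f$, numbers $\kappa_1,\dots,\kappa_c$, and a polynomial $Q$ over $\FF_p$ of degree at most $d$ in variables $y_e$, $e\in E(G)$. Call an $f$-factor $F$ \emph{good} if it has exactly $\kappa_i$ edges of color $i$ for each $i$, and $Q(\chi_F)\ne0$. There is a randomized polynomial-time algorithm that outputs only good factors, and that finds one with probability at least $1/2$ if one exists.
\end{lemma}

\begin{proof}
By passing to the split graph, we may assume that $G$ is undirected. Let $\hat G$ be as in Section~\ref{sec:prelim}. If its order is odd, there is no factor, so let the order be $2\nu$.

Form the skew-symmetric Tutte matrix of $\hat G$, with a variable $x_h$ for each edge $h$ of $\hat G$. Multiply the two entries of $\hat e$ by a further variable $\theta_i$ if $e$ has color $i$. The Pfaffian of this matrix is
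\[
\Phi=\sum_M\pm\,x^M\theta^{\kappa(M)},
\]
where $M$ ranges over the perfect matchings of $\hat G$ and $\kappa(M)$ lists the color counts of $F(M)$.

We may assume that $Q=\sum_Jq_J\prod_{e\in J}y_e$ is multilinear, with $|J|\le d$. For $J'\subseteq E(G)$, let $\Phi_{J'}$ arise from $\Phi$ by setting $x_{\hat e}=0$ for all $e\in J'$. By inclusion--exclusion,
\[
\Psi:=\sum_Jq_J\sum_{J'\subseteq J}(-1)^{|J'|}\,\Phi_{J'}
=\sum_M\pm\,Q(\chi_{F(M)})\,x^M\theta^{\kappa(M)}.
\]
Different matchings give different monomials $x^M$. So the coefficient of $\theta_1^{\kappa_1}\cdots\theta_c^{\kappa_c}$ in $\Psi$ is a nonzero polynomial in $x$ if and only if a good factor exists.

Work in an extension of $\FF_p$ of polynomial size with more than $2\nu$ elements. The polynomial $\Psi$ is a sum of polynomially many Pfaffians, so it can be evaluated in polynomial time. The required coefficient can then be evaluated by interpolation in the $c$ variables $\theta_i$. It has degree at most $\nu$. If it is nonzero, it vanishes at a random point with probability at most $1/2$~\cite{Sch80}. Repetition makes the error exponentially small.

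To find a factor, go through the edges of $G$ and delete each one whose deletion leaves a good factor, setting its variable $y_e$ to zero. If no test errs, the remaining edges form a good factor. We check this before giving any output.
\end{proof}

For thin $f$, the number of inversions of $\sigma_F$ is the value at $\chi_F$ of the quadratic polynomial
\begin{equation}\label{eq:inv}
\operatorname{Inv}(y)=\sum y_ey_{e'}.
\end{equation}
Here the sum is over the pairs of arcs, each leading from a numbered tail to a numbered head, in which $e$ has the smaller tail number and the larger head number.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Since $\cP$ is numerical, it suffices to find one $f$-factor from each similarity class and to test these factors for membership in $\cP$.

Let $c=0$. If $G$ is undirected or $f$ is not thin, all $f$-factors are similar, and we find any one of them. If $f$ is thin, there are at most two classes, and Lemma~\ref{lem:sign} finds a member of each.

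Let $c>0$. There are polynomially many vectors of color counts, and we apply Lemma~\ref{lem:algebra} with $p=2$ to each of them. We take $Q=1$ if $G$ is undirected or $f$ is not thin. If $f$ is thin, we take both $Q=\operatorname{Inv}$ and $Q=1+\operatorname{Inv}$. The algorithm accepts only when it holds an $f$-factor in $\cP$. If such a factor exists, a member of its class is found with probability at least $1/2$.
\end{proof}

\begin{remark}\label{rem:em}
For $c=2$, the property of having equally many edges of the two colors is numerical, and it is invariant under every bead. Take an instance of \textsc{Exact Matching} that asks for $k$ red edges. Give the red edges color $1$, leave the others blank, add $k$ isolated edges of color $2$, and let $f\equiv1$. This is an equivalent instance of $\cP$-\textsc{Factor}. So $\RP$ cannot be replaced by $\PT$ in Theorem~\ref{thm:main} without derandomizing \textsc{Exact Matching}.
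\end{remark}

\section{Cycle-Factor Problems}\label{sec:cycles}

In this section there are no colors. Call two types \emph{similar} if they have the same total length and, in the directed case, their numbers of members have the same parity. Two disjoint unions of cycles with similar types can be placed on the same vertex set, and then they are similar graphs.

Inserting a path with $q$ vertices lengthens one cycle by $q$. So Theorem~\ref{thm:promise} specializes as follows; the graph is subcubic by (c).

\begin{corollary}\label{cor:promise}
Fix $q\ge1$ and similar nonempty types $\lambda,\lambda'$. Given $\varphi$, one can construct in polynomial time a subcubic graph of size $O(n+m)$ whose cycle-factors are in bijection with the assignments. The type of a cycle-factor arises by adding nonnegative multiples of $q$ to the members of $\lambda$ if its assignment satisfies $\varphi$, and to the members of $\lambda'$ otherwise.
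\end{corollary}

\subsection{Congruence Conditions}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
In the two listed cases, membership in $\Pi$ is given by a finite table. In the undirected case we find any cycle-factor and consult the table. In the directed case we do so for each parity, using Lemma~\ref{lem:sign}.

In every other case, there are $\lambda\in\Pi$ and $\lambda'\notin\Pi$ whose total lengths agree modulo $q$ and whose numbers of members, in the directed case, have the same parity. Add a multiple of $q$ to one member of the type with the smaller total length, so that the totals become equal. This does not change membership in $\Pi$, and it makes the two types similar. Corollary~\ref{cor:promise} and Theorem~\ref{thm:eth} complete the proof.
\end{proof}

For example, the four parity problems of~\cite{HKMPSY} follow with $q=2$ from the similar pairs $\{9\},\{2,3,4\}$ and $\{8\},\{2,3,3\}$, each taken in both orders.

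\subsection{Counting Cycles Modulo a Prime Power}

We now allow short cycles to behave arbitrarily. Let $A$ be a finite abelian group and let $S\subseteq A$. Let $g\colon\{2,3,\dots\}\to A$ be eventually periodic: for some $T\ge2$ and $q\ge1$, we have $g(\ell+q)=g(\ell)$ for all $\ell\ge T$. For a type, or for a cycle-factor of that type, the \emph{value} is the sum of $g(\ell)$ over all members $\ell$. We denote it by $g(\lambda)$ or $g(F)$.

\problemdef{$(g,S)$-\textsc{Cycle-Factor}}{A graph.}{Decide whether it has a cycle-factor $F$ with $g(F)\in S$.}

We may assume that the values of $g$ generate $A$, by passing to a subgroup. We may then assume that $S+a\ne S$ for all $a\ne0$, by passing to a quotient. Neither step changes the problem. With these assumptions, call $g$ \emph{tame} if there are $\alpha,\beta\in A$ such that
\[
g(\ell)=\ell\alpha+\beta\qquad\text{for all }\ell\ge T,
\]
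where $2\beta=0$ in the directed case and $\beta=0$ in the undirected case.

\begin{theorem}\label{thm:counting}
If $g$ is not tame, then $(g,S)$-\textsc{Cycle-Factor} is $\NP$-complete, even for subcubic graphs. If $g$ is tame and $|A|$ is a prime power, then it is in $\RP$.
\end{theorem}

\begin{proof}
The problem is clearly in $\NP$. Call a type \emph{long} if all its members are at least $T$.

\begin{claim}\label{cl:tame}
If similar long types always have the same value, then $g$ is tame.
\end{claim}

\begin{proof}
For $\ell\ge T$, the types $\{\ell+1,T\}$ and $\{\ell,T+1\}$ are similar. So $g(\ell+1)-g(\ell)$ equals the constant $\alpha=g(T+1)-g(T)$. Hence $g(\ell)=\ell\alpha+\beta$ for some $\beta$ and all $\ell\ge T$. Comparing $\{T,T,T\}$ with $\{3T\}$ gives $2\beta=0$. In the undirected case, comparing $\{T,T\}$ with $\{2T\}$ gives $\beta=0$.
\end{proof}

Suppose that $g$ is not tame. By the claim, there are similar long types $\lambda,\lambda'$ with $\delta=g(\lambda')-g(\lambda)\ne0$. Since $S+\delta\ne S$ and $A$ is finite, some $a\in S$ has $a+\delta\notin S$. The values of $g$ generate the finite group $A$, so there is a type $\mu$, possibly empty, with $g(\mu)=a-g(\lambda)$.

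Take the graph of Corollary~\ref{cor:promise} for $q,\lambda,\lambda'$, and add disjoint cycles with the lengths in $\mu$ as new components. Adding $q$ to a member of a long type does not change its value. So the cycle-factors of satisfying assignments have value $a\in S$, and all others have value $a+\delta\notin S$. This proves $\NP$-hardness.

Now suppose that $g$ is tame and $|A|=p^j$. Let $c_\ell(F)$ be the number of cycles of length $\ell$ in a cycle-factor $F$ of $G$. Then
\[
g(F)=|V(G)|\,\alpha+\cyc(F)\,\beta+\sum_{2\le\ell<T}c_\ell(F)\,\bigl(g(\ell)-\ell\alpha-\beta\bigr).
\]
If $\beta\ne0$, then $G$ is directed and $p=2$. In that case the term $\cyc(F)\beta$ is determined by $|V(G)|$ and by $\operatorname{Inv}(\chi_F)$ modulo $2$, with $\operatorname{Inv}$ as in~\eqref{eq:inv}.

The last sum is determined by the residues of the numbers $c_\ell(F)$ modulo $p^j$. We express these by binomial coefficients, a familiar device for prime-power moduli (see, e.g.,~\cite{NSZ19}). By Lucas's theorem, the digit of $c_\ell(F)$ at position $i$ in base $p$ is $\binom{c_\ell(F)}{p^i}$ modulo $p$. This binomial coefficient is the value at $\chi_F$ of the polynomial
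\[
\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\ \prod_{e\in C}y_e,
\]
where $\mathcal C$ ranges over the sets of $p^i$ distinct cycles of length $\ell$ in $G$. For $\ell<T$ and $i<j$, its degree is bounded by a constant.

Thus, for a given $G$, the value $g(F)$ is a function of a constant number of polynomials of bounded degree over $\FF_p$, evaluated at $\chi_F$. Every function of a constant number of elements of $\FF_p$ is itself a polynomial of bounded degree. So we can write down, in polynomial time, a polynomial $Q$ of bounded degree with $Q(\chi_F)\ne0$ exactly when $g(F)\in S$. Lemma~\ref{lem:algebra} completes the proof.
\end{proof}

\begin{corollary}\label{cor:count}
Let $L$ be a nonempty, eventually periodic set of cycle lengths, let $M\ge2$ be a prime power, and let $r$ be an integer. Consider the problem of deciding whether there is a cycle-factor in which the number of cycles with length in $L$ is congruent to $r$ modulo $M$. It is in $\RP$ in the following cases:
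\begin{enumerate}
\item $L$ is finite;
\item $M=2$, and $L$ differs from the set of odd lengths in finitely many elements;
\item $M=2$, the graph is directed, and $L$ differs in finitely many elements from the set of even lengths or from the set of all lengths.
\end{enumerate}
In every other case it is $\NP$-complete, even for subcubic graphs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:counting} with $A=\mathbb Z_M$, $S=\{r\}$, and $g$ the indicator function of $L$. Suppose that $g(\ell)=\ell\alpha+\beta$ for all $\ell\ge T$.

If $\alpha=0$, then either $\beta=0$ and $L$ is finite, or $\beta=1$ and $L$ is cofinite. The latter is tame exactly when $M=2$ and the graph is directed.

If $\alpha\ne0$, then $g$ eventually alternates between $0$ and $1$. So $\alpha=1=-1$ and $M=2$. Now $\beta=0$ gives the odd lengths, which is always tame. The value $\beta=1$ gives the even lengths, which is tame exactly in the directed case.
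\end{proof}

\end{document}
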